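\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\def\R{\mathbb{R}}
\def\bH{\mathbb{H}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\cF{\mathcal{F}}
\def\cS{\mathcal{S}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\one{\mathbf{1}}
\def\bx{\mathbf{x}}
\def\bz{\mathbf{z}}
\def\eps{\varepsilon}
\def\ii{\mathrm{i}}
\def\esp{[0,T]\times\R^k}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1}:}

\begin{document}
\title{Systems of Integro-PDEs with Interconnected Obstacles: Well-Posedness without Monotonicity and Its Failure under Full Coupling}
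\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider systems of $m$ integro-partial differential equations with interconnected obstacles, for a jump-diffusion with an arbitrary L\'evy measure. The $i$-th generator is a Lipschitz function of all the unknowns, of the gradient and the jumps of the $i$-th unknown, and of the jumps of the others on a set of finite measure. We prove that there is exactly one continuous viscosity solution of polynomial growth. No monotonicity is assumed and the data are only continuous in $(t,x)$. The associated system of reflected BSDEs, Markovian or not, is well posed too. The restriction on the coupling is sharp. If $m\ge3$ and the noise has a Brownian part or infinite activity, we construct a fully coupled Lipschitz system with unit switching costs and two classical solutions. This answers negatively a uniqueness question left open by De Angelis, Ferrari and Hamad\`ene. For $m=2$ the reflected BSDEs are well posed under any Lipschitz coupling.
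\end{abstract}

\section{Introduction}
The subject of this paper is the following system of $m\ge2$ integro-partial differential equations (IPDEs): for $i\in A:=\{1,\dots,m\}$,
\begin{equation}\label{ipde}
\left\{\begin{array}{l}
\min\Big\{u_i-\max\limits_{j\in A_i}(u_j-g_{ij})\,;\,-\partial_tu_i-\cL u_i-f_i\big(t,x,u,(\cD u_j)_{j\in A}\big)\Big\}=0\ \text{ in }(0,T)\times\R^k,\\[2mm]
u_i(T,x)=h_i(x).
\end{array}\right.
\end{equation}
Here $A_i:=A\setminus\{i\}$ and $\cL$ is the generator of a jump-diffusion with diffusion coefficient $\sigma$, jump coefficient $\beta$ and L\'evy measure $\lambda$ on a space $E$. We have set
\begin{equation}\label{BD}
\cB w(t,x):=\big(w(t,x+\beta(t,x,e))-w(t,x)\big)_{e\in E},\qquad \cD w:=(\sigma^\top D_xw,\cB w).
\end{equation}
The generators $f_i$ are Lipschitz, the jumps $\cB u_j$ being measured in $L^2(\lambda)$.

If the $f_i$ depend on $(t,x)$ only, (\ref{ipde}) is the Hamilton-Jacobi-Bellman system of a switching problem. A controller earns $f_i$ per unit of time in mode $i$, pays $g_{ij}$ to move from mode $i$ to mode $j$, and receives $h_i$ if the final mode is $i$; then $u_i$ is the best expected profit when starting in mode $i$. See \cite{BJK,LNO} for this case. Dependence on $u$ and $\cD u$ comes from recursive utilities and model uncertainty. The probabilistic form of (\ref{ipde}) is the system (\ref{rbsde}) of reflected backward stochastic differential equations (BSDEs), studied for Brownian noise in \cite{HT,HZh,CEK1}.

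Hamad\`ene and Zhao \cite[Theorems 4.2 and 4.3]{HZ} proved that (\ref{ipde}) has a unique continuous viscosity solution of polynomial growth for a one-dimensional equation driven by a L\'evy process. Their generators do not depend on $\cD u$, and are either all non-decreasing or all non-increasing in the $u_j$, $j\ne i$. In \cite{HZ2}, $f_i$ may depend on $\sigma^\top D_xu_i$ and on one integral $\int\gamma_i\,\cB u_i\,d\lambda$, provided that $\gamma_i\geq0$ and $f_i$ is non-decreasing in this integral. Hamad\`ene, Mnif and Neffati removed the monotonicity in $u$ when there are no jumps \cite{HMN1}, and the monotonicity in the integral when $\lambda$ is finite \cite{HMN2}. Their recent paper \cite{HMN3} is the closest to this one. It allows $\lambda(E)=\infty$, but assumes that $\int(1\wedge|e|)\lambda(de)<\infty$, that the data are bounded, that the costs do not depend on $x$ and that $f_i$ is non-decreasing in the $u_j$. It gives uniqueness among bounded functions and, for the BSDEs, among Markovian solutions. Without obstacles, arbitrary L\'evy measures and non-monotone jump terms are treated in \cite{Ha,HSW}, for data that are locally Lipschitz in $x$.

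In all these works $f_i$ involves $\cD u_j$ only for $j=i$. For fully coupled generators and Brownian noise, De Angelis, Ferrari and Hamad\`ene \cite{DFH} obtained Markovian solutions of the reflected BSDEs and left uniqueness open. Chassagneux and Richou \cite{CR} have existence results for general oblique reflections, for which they also discuss non-uniqueness; their uniqueness theorem needs a smooth domain and does not apply to switching.

Our objective is to remove the monotonicity conditions altogether and to determine how much coupling is possible. Call $f$ \emph{quasi-diagonal} if $f_i$ depends on $\cD u_j$, $j\neq i$, only through the restriction of $\cB u_j$ to a set $E_0$ of finite measure. The results are as follows.
\begin{itemize}
\item[(a)] For every quasi-diagonal Lipschitz generator and every L\'evy measure, (\ref{ipde}) has a unique continuous viscosity solution of polynomial growth (Theorem \ref{main}). The data are only continuous with polynomial growth, and the costs may depend on $(t,x)$.
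\item[(b)] The reflected BSDEs, Markovian or not, have a unique solution for every quasi-diagonal Lipschitz generator. If $m=2$ this holds for every Lipschitz generator (Theorem \ref{thbsde}).
\item[(c)] If $m\geq3$ and the noise has a Brownian part or infinite activity, uniqueness fails for fully coupled generators, even affine ones, and even among classical solutions (Theorem \ref{counter}). Continuous Markovian solutions may also fail to exist.
\end{itemize}
Thus the reflected BSDEs are uniquely solvable for all Lipschitz generators if and only if $m=2$ or the noise is compound Poisson (Corollary \ref{class}). We do not decide whether the fully coupled BSDEs with $m\ge3$ always have at least one solution.

The method for (b) is to apply It\^o's formula to the squared maximum norm of the difference of two solutions. The reflection has a good sign at a suitable maximal index, and the quadratic variation of that component absorbs the generator. This replaces the comparison theorem. In (a), the non-local operator absorbs the non-monotone term in a similar way. The mechanism behind (c) is that, if $Y^1=\max(Y^2,Y^3)-1$, then the martingale part of $Y^1$ depends discontinuously on $Y^2-Y^3$.

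Section 2 contains the notation and two lemmas. Section 3 deals with the reflected BSDEs. In Section 4 we prove existence and uniqueness for (\ref{ipde}), and then give the counterexample. The Appendix contains a version of the Jensen-Ishii lemma and compares our notion of solution with the earlier ones.

\section{Preliminaries}
Let $T>0$ and let $\lambda$ be a L\'evy measure on $E:=\R^\ell\setminus\{0\}$. Let $W$ be a $d$-dimensional Brownian motion, where $d=0$ is allowed, and $\mu$ an independent Poisson random measure with intensity $dt\,\lambda(de)$. We denote by $\tilde\mu$ the compensated measure and by $(\cF_t)_{t\le T}$ the completed filtration of $(W,\mu)$. On $\R^m$, and on matrices of costs, $|\cdot|$ is the \emph{maximum} norm. The norms of $L^2(\lambda)$ and of the Hilbert space $\bH:=\R^d\times L^2(\lambda)$ are written $\|\cdot\|$. We use the following spaces.

\smallskip
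\noindent(a) $\cS^2$ consists of the adapted RCLL processes with $\E\sup_s|Y_s|^2<\infty$, and $\mathcal A^2$ of those which are continuous, non-decreasing and null at $0$.

\noindent(b) $\cH^2$ consists of the predictable $\bH$-valued processes $\Theta=(Z,U)$ with $\E\int_0^T\|\Theta_s\|^2ds<\infty$. We abbreviate $Z_s\,dW_s+\int_EU_s(e)\tilde\mu(ds,de)$ by $\Theta_s\,dH_s$.

\noindent(c) $\cS^2_*$ consists of the semimartingales $B=B_0+M+F$, with $M$ a martingale and $F$ of finite variation, for which $\|B\|_*^2:=\inf\E[B_0^2+[M]_T+(\int_0^T|dF|)^2]$ is finite. The infimum is over all such decompositions. One has $\E[\sup_sB_s^2+[B]_T]\le C\|B\|_*^2$.

\noindent(d) $\Pi_g$ consists of the functions on $\esp$ with polynomial growth in $x$, uniformly in $t$.

\smallskip
Recall that $\cF_{t-}=\cF_t$, that martingales jump only at the atoms of $\mu$, and that predictable RCLL processes do not jump there. A multidimensional BSDE driven by $H$, with square integrable data and a Lipschitz generator, has a unique solution with components in $\cS^2\times\cH^2$ \cite[Theorem 2.1]{BBP}.

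A \emph{cost matrix} is a family $g=(g_{ij})_{i\ne j}$ of non-negative numbers with no free loop, that is, $g_{i_1i_2}+\dots+g_{i_ni_1}>0$ for all distinct $i_1,\dots,i_n$, $n\geq2$. A vector $y\in\R^m$ is \emph{$g$-admissible} if $y_i\ge\max_{j\in A_i}(y_j-g_{ij})$ for all $i$. The index $i$ is \emph{free} for $(y,g)$ if this inequality is strict. Let $g^*_{il}$ be the least total cost of a chain from $i$ to $l$, with $g^*_{ii}=0$, and put
\[
\Gamma_g(y)_i:=\max_{l\in A}(y_l-g^*_{il}),\qquad \pi(g)_i:=-\frac1m\sum_{l\in A}g^*_{il}.
\]
Arguments like the next one are classical for switching systems, see \cite{IK}.

\begin{lem}\label{comb}
Let $g$ be a cost matrix.

(i) If $y,y'$ are $g$-admissible, some index maximizing $y_i-y'_i$ is free for $(y,g)$.

(ii) For any $y$, $\Gamma_g(y)$ is $g$-admissible and $0\le\Gamma_g(y)_i-y_i\le(m-1)\max_{j\ne l}(y_l-g_{jl}-y_j)^+$. If $\Gamma_g(y)_i>y_i$, then $i$ is not free for $(\Gamma_g(y),g)$.

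(iii) $\pi(g)_i-\pi(g)_j+g_{ij}>0$ for $i\ne j$.
\end{lem}
\begin{proof}
(i) If a maximizer $i$ is not free, then $y_i=y_j-g_{ij}$ for some $j$. Since $y'_i\ge y'_j-g_{ij}$, $j$ is a maximizer too. If no maximizer were free, iterating would produce a loop of total cost zero.

(ii) Admissibility follows from $g^*_{il}\le g_{ij}+g^*_{jl}$. The bound holds because an optimal chain has at most $m-1$ steps. If $\Gamma_g(y)_i>y_i$, an optimal chain has a first step $i\to j$, and $\Gamma_g(y)_i\le\Gamma_g(y)_j-g_{ij}$.

(iii) The quantity equals $\frac1m\sum_l(g_{ij}+g^*_{jl}-g^*_{il})$. All terms are non-negative, and the term $l=i$ is the cost of a loop.
\end{proof}

For finitely many semimartingales $P^\alpha$ and a predictable index process $\iota$, we write $dP^\iota_s$ for $\sum_\alpha\one_{\{\iota_s=\alpha\}}dP^\alpha_s$, and similarly $d[P^\iota]_s$.

\begin{lem}\label{maxito}
Let $\Phi:=\max_\alpha(P^\alpha)^2$ and suppose that $(P^{\iota_s}_{s-})^2=\Phi_{s-}$ for all $s$. Then
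\[
d\Phi_s\ \ge\ 2P^{\iota_s}_{s-}\,dP^\iota_s+d[P^\iota]_s+dJ_s,\qquad J_t:=\sum_{s\le t}\big(\Phi_s-(P^{\iota_s}_s)^2\big),
\]
in the sense that the difference of the two sides is a non-decreasing process.
\end{lem}
\begin{proof}
Each $Q^\alpha:=\Phi-(P^\alpha)^2$ is a non-negative semimartingale. The Tanaka-Meyer formula \cite[Chapter IV, Theorem 68]{Pr} for $(Q^\alpha)^+=Q^\alpha$ gives
\[
\int_0^t\one_{\{Q^\alpha_{s-}=0\}}dQ^\alpha_s=\sum_{s\le t}\one_{\{Q^\alpha_{s-}=0\}}Q^\alpha_s+\tfrac12L^0_t(Q^\alpha),
\]
where the local time $L^0$ is non-decreasing. Integrate $\one_{\{\iota=\alpha\}}$ against this identity, use $d(P^\alpha)^2=2P^\alpha_-dP^\alpha+d[P^\alpha]$, and sum over $\alpha$.
\end{proof}

\section{Systems of reflected BSDEs with oblique reflection}
We look for $(Y^i,\Theta^i,K^i)\in\cS^2\times\cH^2\times\mathcal A^2$, $i\in A$, such that for all $s\le T$
\begin{equation}\label{rbsde}
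\left\{\begin{array}{l}
Y^i_s=\xi_i+\int_s^Tf_i(r,Y_r,\Theta_r)dr+K^i_T-K^i_s-\int_s^T\Theta^i_r\,dH_r,\\[2mm]
Y^i_s\ge\max\limits_{j\in A_i}(Y^j_s-g_{ij}(s)),\qquad\int_0^T\big\{Y^i_r-\max\limits_{j\in A_i}(Y^j_r-g_{ij}(r))\big\}dK^i_r=0.
\end{array}\right.
\end{equation}

\noindent{\bf Assumptions (A1):}

\noindent(i) $f:\Omega\times[0,T]\times\R^m\times\bH^m\to\R^m$ is progressively measurable and uniformly Lipschitz in its last two variables, and $\Xi:=|\xi|^2+\int_0^T|f(s,0,0)|^2ds$ is integrable.

\noindent(ii) The processes $g_{ij}\in\cS^2$ have no predictable jumps. Almost surely, $g(s)$ and $g(s-)$ are cost matrices for all $s$.

\noindent(iii) $\xi$ is $\cF_T$-measurable and $g(T)$-admissible.

\medskip
\noindent{\bf Assumption (A2)} (quasi-diagonal generator): There are $L\ge1$ and a Borel set $E_0$ with $\lambda(E_0)<\infty$ such that, writing $\theta_j=(z_j,\zeta_j)$ and $\|\zeta\|_0^2:=\int_{E_0}\max_j|\zeta_j(e)|^2\lambda(de)$,
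\[
|f_i(s,y,\theta)-f_i(s,y',\theta')|\le L\big(|y-y'|+\|\theta_i-\theta'_i\|+\|\zeta-\zeta'\|_0\big).
\]

The approximations below require a wider notion. For a \emph{generalized solution}, the costs are only adapted and RCLL, with $g(s)$ and $g(s-)$ cost matrices. The process $K^i\in\cS^2$ is only predictable, non-decreasing and null at $0$. The last condition in (\ref{rbsde}) becomes: $dK^i$ does not charge the set of times $s$ at which $i$ is free for $(Y_{s-},g(s-))$. Every solution is a generalized solution. All the results of this section hold, with the same proofs, on any subinterval of $[0,T]$.

\subsection{Estimates in the maximum norm}
\begin{propo}\label{key}
Let $V^i\in\cS^2$, $i\in A$, satisfy $dV^i=-G^i\,ds-dR^i+\Theta^i\,dH$. Assume that $R^i$ is predictable with square integrable variation, that $\Theta^i=(Z^i,U^i)\in\cH^2$, and that
\[
|G^i|\le\gamma+L\big(|V|+\|\Theta^i\|+\|U\|_0\big),\qquad \E\textstyle\int_0^T\gamma_s^2ds<\infty .
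\]
Let $B^{i,\pm}\in\cS^2_*$ be non-negative, and put $P^{i,\pm}:=\pm V^i+B^{i,\pm}$ and $\Psi:=\max_{i,\pm}P^{i,\pm}$. Let $\tau_0\le\tau$ be stopping times. Suppose that there is a predictable process $(\iota,\varsigma)$ with values in $A\times\{+,-\}$ such that
\begin{equation}\label{sel}
P^{\iota_s,\varsigma_s}_{s-}=\Psi_{s-}\quad\text{and}\quad\varsigma_s\,dR^\iota_s\le0\qquad\text{on }(\tau_0,\tau].
\end{equation}
Then there is $C=C(L,\lambda(E_0),T,m)$ such that for every $F\in\cF_{\tau_0}$
\[
\E\Big[\one_F\sup_{\tau_0\le s\le\tau}|V_s|^2\Big]\le C\,\E\Big[\one_F\Big(|V_\tau|^2+\int_{\tau_0}^\tau\gamma_s^2ds\Big)\Big]+C\sum_{i,\pm}\|B^{i,\pm}\|_*^2.
\]
\end{propo}
\begin{proof}
Since $B^{i,\pm}\ge0$, we have $\Psi\ge|V|$ and $-P^{i,\pm}\le P^{i,\mp}\le\Psi$. Hence $\Phi:=\Psi^2=\max(P^{i,\pm})^2$. Put $dM:=\varsigma\Theta^\iota dH$ and $dB:=dB^{\iota,\varsigma}$, so that $dP^{\iota,\varsigma}=-\varsigma G^\iota ds-\varsigma\,dR^\iota+dM+dB$. As $M$ and $R$ have no common jumps, $d[P^{\iota,\varsigma}]\ge\frac12d[M]-d[B]$. By Lemma \ref{maxito} and (\ref{sel}), for $c>0$ and $t\in[\tau_0,\tau]$,
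\begin{equation}\label{path}
\begin{aligned}
e^{ct}\Phi_t&+\int_t^\tau e^{cs}\big(c\Phi_s\,ds+\tfrac12d[M]_s+dJ_s\big)\\
&\le e^{c\tau}\Phi_\tau+\int_t^\tau e^{cs}\big(2\Psi_s|G^{\iota_s}_s|\,ds+d[B]_s\big)-2\int_t^\tau e^{cs}\Psi_{s-}\,d(M+B)_s .
\end{aligned}
\end{equation}
Young's inequality gives, with $C_L:=1+2L+72L^2$,
\begin{equation}\label{young}
2\Psi|G^\iota|\le\gamma^2+C_L\Phi+\tfrac18\|\Theta^\iota\|^2+\tfrac1{64}\|U\|_0^2 .
\end{equation}
Write $\E_F$ for $\E[\one_F\,\cdot\,]$; the integrals below are over $(\tau_0,\tau]$. We have $\E_F\int e^{cs}\|\Theta^\iota\|^2ds=\E_F\int e^{cs}d[M]$. At an atom $(s,e)$ of $\mu$ we have $U_s(e)=\Delta V_s$ and $\Phi_s=\Delta J_s+(\Psi_{s-}+\Delta M_s+\Delta B_s)^2$. Therefore
\[
|U_s(e)|^2\le2\Phi_s+2\Phi_{s-}\le2\Delta J_s+6\Phi_{s-}+8(\Delta M_s)^2+8(\Delta B_s)^2 .
\]
Summing over the atoms with $e\in E_0$ and compensating, we obtain
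\begin{equation}\label{offd}
\E_F\int e^{cs}\|U\|_0^2\,ds\le\E_F\int e^{cs}\big(2\,dJ+6\lambda(E_0)\Phi\,ds+8\,d[M]+8\,d[B]\big).
\end{equation}
Take $c:=C_L+\lambda(E_0)+1$ and set $b:=\sum\|B^{i,\pm}\|_*$ and
\[
S^2:=\E_F\sup_{[\tau_0,\tau]}\Phi,\qquad I:=\E_F\int(\Phi\,ds+d[M]+dJ),\qquad D:=\E_F\Big[\Phi_\tau+\int\gamma^2ds\Big]+b^2 .
\]
Here $S<\infty$, so the martingale terms in (\ref{path}) are true martingales and $I<\infty$. Taking expectations in (\ref{path}) at $t=\tau_0$ and using (\ref{young}) and (\ref{offd}) gives $I\le C(D+bS)$. Taking first the supremum over $t$, and using the Burkholder-Davis-Gundy inequality, gives $S^2\le C(D+I+SI^{1/2}+bS)$. Hence $S^2\le CD$. Finally $\Phi_\tau\le2|V_\tau|^2+2\max(B^{i,\pm}_\tau)^2$.
\end{proof}

\begin{rem}\label{same}
Let $V=Y-Y'$ and $R=K-K'$ come from two generalized solutions with the same costs. Then (\ref{sel}) can be achieved with $B^{i,\pm}=0$. If $\max_iV^i_{s-}=|V_{s-}|$, take $\varsigma_s=+$ and let $\iota_s$ be the least maximizer of $V^i_{s-}$ that is free for $Y_{s-}$; it exists by Lemma \ref{comb}(i). Otherwise take $\varsigma_s=-$ and exchange the roles of $Y$ and $Y'$.
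\end{rem}

\begin{cor}\label{apriori}
Under (A1)(i) and (A2), a generalized solution satisfies, for every stopping time $\tau_0$,
\[
\E\Big[\sup_{s\ge\tau_0}|Y_s|^2\,\Big|\,\cF_{\tau_0}\Big]\le C\,\E[\Xi\,|\,\cF_{\tau_0}],\qquad\sum_i\E\Big[\int_0^T\|\Theta^i_s\|^2ds+(K^i_T)^2\Big]\le C\,\E\Xi .
\]
The constant $C$ does not depend on the costs.
\end{cor}
\begin{proof}
The costs are non-negative, so $(0,0,0)$ is a generalized solution for $\xi=0$, $f=0$. The first bound follows from Proposition \ref{key} and Remark \ref{same}. Let $q:=\sum_i\E\int_0^T\|\Theta^i\|^2ds$. The equation gives $\E|K_T|^2\le C(\E\Xi+q)$, and It\^o's formula gives
\begin{equation}\label{itoq}
\E\int_0^T\|\Theta^i_s\|^2ds\le\E\xi_i^2+2\,\E\Big[\sup_s|Y_s|\Big(\int_0^T|f_i(s,Y_s,\Theta_s)|ds+K^i_T\Big)\Big].
\end{equation}
So $q\le C\E\Xi+q/2$.
\end{proof}

We next allow the costs to vary. As in the viscosity theory of switching systems \cite{IK}, we perturb the solutions towards a vector that satisfies the constraints strictly.

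\begin{propo}\label{stab}
Let $g$ satisfy (A1)(ii). Let $(Y^n,\Theta^n,K^n)$ and $(\hat Y^n,\hat\Theta^n,\hat K^n)$ be generalized solutions with data $(\xi^n,f^n,g^n)$ and $(\hat\xi^n,\hat f^n,\hat g^n)$, which satisfy (A1)(i) and (A2) with fixed $L$ and $E_0$. Assume that the variables $\Xi^n,\hat\Xi^n$ are uniformly integrable, that $\sup_s(|g^n-g|+|\hat g^n-g|)(s)\to0$ in probability, and that
\[
e_n:=\E\Big[|\xi^n-\hat\xi^n|^2+\int_0^T|(f^n-\hat f^n)(s,\hat Y^n_s,\hat\Theta^n_s)|^2ds\Big]\to0 .
\]
Then $(Y^n-\hat Y^n,\Theta^n-\hat\Theta^n,K^n-\hat K^n)\to0$ in $(\cS^2\times\cH^2\times\cS^2)^m$.
\end{propo}
\begin{proof}
Fix $\eta>0$. The process $\pi(g(s))$ is adapted and RCLL. Apply Lemma \ref{comb}(iii) to $g(s)$ and $g(s-)$: there is $a>0$ such that, with probability at least $1-\eta/2$, all the quantities in that statement stay above $5a$ on $[0,T]$. Freeze $\pi(g(\cdot))$ between the successive times at which it has moved by more than $a$. Keep the first $N$ steps and truncate at $\pm N$. For large $N$ we get an adapted RCLL process $\pi$, with $|\pi|\le N$ and variation at most $2N^2$, such that with probability at least $1-\eta$
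\begin{equation}\label{strict}
\pi^i_s-\pi^j_s+g_{ij}(s)\ge3a\qquad\text{for all }i\ne j\text{ and }s\le T .
\end{equation}
Fix $\eps\in(0,1)$. Let $\tau$ be the first time at which (\ref{strict}) fails or $|g^n-g|\vee|\hat g^n-g|>\eps a$, and $\tau=T$ if there is none. For large $n$, $\P(\tau<T)\le2\eta$. Put $V:=Y^n-\hat Y^n$, $R:=K^n-\hat K^n$ and
\[
Q_s:=N+\E\big[\sup_r|Y^n_r|+\sup_r|\hat Y^n_r|\,\big|\,\cF_s\big],\qquad
\begin{aligned}B^{i,+}&:=\eps(Y^{n,i}-\pi^i+Q),\\ B^{i,-}&:=\eps(\hat Y^{n,i}-\pi^i+Q).\end{aligned}
\]
These processes are non-negative, and $\|B^{i,\pm}\|_*\le C_\eta\eps$ by Corollary \ref{apriori}.

We claim that any predictable maximizer $(\iota,\varsigma)$ of $P^{i,\pm}_{s-}$ satisfies (\ref{sel}) on $(0,\tau]$. In the following computation all processes are evaluated at $s-$, with $s\le\tau$. If $Y^{n,i}=Y^{n,j}-g^n_{ij}$ for some $j$, then
\[
V^j-V^i\ge g^n_{ij}-\hat g^n_{ij}\ge-2\eps a,\qquad B^{j,+}-B^{i,+}=\eps(g^n_{ij}+\pi^i-\pi^j)>2\eps a ,
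\]
so $(i,+)$ is not a maximizer. Thus, when $(i,+)$ is a maximizer, $i$ is free for $Y^n$ and $dR^i=-d\hat K^{n,i}\le0$. The case $(i,-)$ is symmetric. This proves the claim.

Apply Proposition \ref{key} on $[0,\tau]$ and Corollary \ref{apriori} on $[\tau,T]$. We get
\[
\E\sup_{s\le T}|V_s|^2\le Ce_n+C\,\E\big[(\Xi^n+\hat\Xi^n)\one_{\{\tau<T\}}\big]+C_\eta\eps^2 .
\]
Let $n\to\infty$, then $\eps\to0$, then $\eta\to0$. By uniform integrability $V\to0$ in $\cS^2$. The analogue of (\ref{itoq}) for $V$, with Corollary \ref{apriori}, gives $\Theta^n-\hat\Theta^n\to0$. The equations then give $K^n-\hat K^n\to0$.
\end{proof}

\subsection{Existence and uniqueness}
\begin{thm}\label{thbsde}
Assume (A1). If (A2) holds, or if $m=2$, then (\ref{rbsde}) has a unique solution.
\end{thm}
\begin{proof}
In Steps 1--3 we assume (A2). Uniqueness then follows from Proposition \ref{key} and Remark \ref{same}. For existence we reflect at discrete times, as in \cite{CEK2}.

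\step1 \emph{The scheme.} Let $t_l:=lT/n$. Going backwards, define $(Y^n,\Theta^n)$ on $[t_{l-1},t_l)$ by solving the BSDE with generator $f$ and no reflection. Its terminal value is $\xi$ if $l=n$, and $\Gamma_{g(t_l)}(Y^n_{t_l})$ if $l<n$; this value equals $Y^n_{t_l-}$ a.s. Put
\[
Y^n_T:=\xi,\qquad K^n_s:=\sum_{0<t_l\le s}(Y^n_{t_l-}-Y^n_{t_l}),\qquad g^n_{ij}:=g_{ij}\vee(Y^{n,j}-Y^{n,i}).
\]
Since $\cF_{t_l}=\cF_{t_l-}$, $K^n$ is predictable. By Lemma \ref{comb}(ii), $g^n(t_l-)=g(t_l-)=g(t_l)$, and $(Y^n,\Theta^n,K^n)$ is a generalized solution with data $(\xi,f,g^n)$. By Corollary \ref{apriori}, $F^n:=f(\cdot,Y^n,\Theta^n)$ is bounded in $L^2(ds\otimes d\P)$.

\step2 \emph{$v_n:=\sup_s|g^n(s)-g(s)|$ tends to $0$ in probability.} Fix $i\ne j$ and $\eps>0$. Let $\tau_n:=\inf\{s:Y^{n,j}_s-Y^{n,i}_s-g_{ij}(s)>\eps\}\wedge T$. Let $\bar\tau_n$ be the first grid point strictly after $\tau_n$, with $\bar\tau_n=T$ if $\tau_n=T$. On $\{\tau_n<T\}$ we have $Y^n_{\tau_n}=\E[Y^n_{\bar\tau_n-}+\int_{\tau_n}^{\bar\tau_n}F^n_sds\,|\,\cF_{\tau_n}]$, and $Y^n_{\bar\tau_n-}$ is $g(\bar\tau_n)$-admissible. Hence
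\[
\eps\,\P(\tau_n<T)\le\E|g_{ij}(\bar\tau_n)-g_{ij}(\tau_n)|+Cn^{-1/2}.
\]
It remains to show that $g_{ij}(\bar\tau_n)-g_{ij}(\tau_n)\to0$ in probability. Fix $\eps'>0$ and $r\geq1$. Let $N$ count the first $r$ jumps of $g_{ij}$ of size larger than $\eps'$. It has no predictable jumps, so its compensator $\hat N$ is continuous and $\E[N_{\bar\tau_n}-N_{\tau_n}]=\E[\hat N_{\bar\tau_n}-\hat N_{\tau_n}]\to0$. As $r$ is arbitrary, the probability of such a jump in $(\tau_n,\bar\tau_n]$ tends to $0$. An RCLL path varies by at most $2\eps'$ on every short enough interval without such a jump, and the claim follows.

\step3 \emph{The limit.} Proposition \ref{stab}, applied to any two subsequences, shows that $(Y^n,\Theta^n,K^n)$ is a Cauchy sequence. Its limit $(Y,\Theta,K)$ satisfies the equation and the constraints in (\ref{rbsde}). By Lemma \ref{comb}(ii), $|\Delta K^n|\le(m-1)v_n$, so $K$ is continuous. Along a subsequence, $Y^n$ and $K^n$ converge a.s. uniformly. Suppose that $i$ is free for $(Y_s,g(s))$ with $s<T$. By right continuity it is free, with a fixed margin, on some $[s,s+h]$. The same is then true for $Y^n$ if $n$ is large. So $K^{n,i}$, and hence $K^i$, is constant on $[s,s+h]$. Countably many of the intervals $[s,s+h)$ cover all such $s$, which gives the last condition in (\ref{rbsde}).

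\step4 \emph{The case $m=2$.} Given square integrable processes $(y,\theta)$, let $(Y,\Theta,K)$ solve (\ref{rbsde}) with the frozen generator $F:=f(\cdot,y,\theta)$. Take two inputs, denote differences by $\delta$, and put $V:=\delta Y$ and $\langle\phi\rangle:=\E\int_0^Te^{cs}\phi_s\,ds$. Lemma \ref{maxito}, with the index $\iota$ of Remark \ref{same}, gives
\[
\big\langle c|V|^2+\|\delta\Theta^\iota\|^2\big\rangle\le2\big\langle|V||\delta F|\big\rangle .
\]
As in \cite{HJ}, $Y^1-Y^2$ is reflected between the barriers $-g_{12}$ and $g_{21}$. Therefore $(V^1-V^2)\,d(\delta K^1-\delta K^2)\le0$, and It\^o's formula gives $\langle\|\delta\Theta^1-\delta\Theta^2\|^2\rangle\le8\langle|V||\delta F|\rangle$. Since $\sum_j\|\delta\Theta^j\|^2\le3\|\delta\Theta^\iota\|^2+2\|\delta\Theta^1-\delta\Theta^2\|^2$, we obtain
\[
\Big\langle c|V|^2+\sum_j\|\delta\Theta^j\|^2\Big\rangle\le22\big\langle|V||\delta F|\big\rangle\le\Big\langle\frac c2|V|^2+\frac{242}c|\delta F|^2\Big\rangle .
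\]
For large $c$ the map $(y,\theta)\mapsto(Y,\Theta)$ is thus a contraction. Its fixed point gives the unique solution.
\end{proof}

\section{Existence and uniqueness for the system of IPDEs}
For $(t,x)\in\esp$ let $X^{t,x}_s=x$ for $s\le t$ and
\[
dX^{t,x}_s=b(s,X^{t,x}_s)ds+\sigma(s,X^{t,x}_s)dW_s+\int_E\beta(s,X^{t,x}_{s-},e)\tilde\mu(ds,de),\qquad s\ge t .
\]
Its generator is $\cL=\cL^1+\mathcal I$, where
\[
\cL^1\varphi:=b\cdot D_x\varphi+\tfrac12\mathrm{Tr}(\sigma\sigma^\top D^2_{xx}\varphi),\qquad\mathcal I\varphi:=\int_E(\cB\varphi-D_x\varphi\cdot\beta)\,d\lambda .
\]

\noindent{\bf Assumptions (A3):} $b$ and $\sigma$ are continuous, and Lipschitz in $x$ uniformly in $t$. The measurable function $\beta$ is continuous in $(t,x)$ and, for some $\rho\in\bigcap_{2\le p<\infty}L^p(\lambda)$,
\[
|\beta(t,x,e)|\le\rho(e)(1+|x|),\qquad|\beta(t,x,e)-\beta(t,x',e)|\le\rho(e)|x-x'| .
\]

\noindent{\bf Assumptions (A4):}

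\noindent(i) The $i$-th generator has the form $f_i(t,x,y,\theta_i,\zeta|_{E_0})$ and satisfies (A2) for each $(t,x)$, with fixed $L$ and $E_0$. It is continuous in $(t,x)$, uniformly on bounded sets of the other variables, and $f_i(\cdot,\cdot,0,0,0)\in\Pi_g$.

\noindent(ii) The $g_{ij}\in\Pi_g$ are continuous and $g(t,x)$ is a cost matrix for all $(t,x)$.

\noindent(iii) $h$ is continuous with polynomial growth and $h(x)$ is $g(T,x)$-admissible.

\begin{rem}
The setting of \cite{HZ} is obtained by taking $\beta=\sigma(t,x)e$ and $\rho=C|e|$, and by multiplying the Brownian coefficient by a constant and changing the drift. Stochastic integrals against the Teugels martingales used there are integrals $\int\Theta\,dH$, through an isometry with $\bH$. The data of \cite{HMN3} and the generators of \cite{HSW} also satisfy our assumptions.
\end{rem}

Under (A3), $\E\sup_s|X^{t,x}_s|^p\le C_p(1+|x|^p)$ for all $p\geq2$, and $(t,x)\mapsto X^{t,x}$ is continuous into $\cS^2$ (see \cite{Ku}). The sets $\{\rho>\delta\}$ have finite measure. If $w\in\Pi_g$ is continuous and $\lambda(E')<\infty$, then $(t,x)\mapsto\cB w(t,x)$ is continuous into $L^2(E',\lambda)$, by dominated convergence. We omit the restriction to $E_0$ in the last argument of $f_i$.

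Following \cite{HM,Ha}, we keep the solution itself in the non-local argument of $f_i$. Since $u$ is merely continuous, $\cB u_i$ need not be square integrable, and we proceed as follows. Let $u\in\Pi_g$ be continuous and $\varphi\in\mathcal C^{1,2}$. Suppose that $u_i-\varphi$ has a local maximum at $(t,x)$, and put
\[
I:=\int_E(\cB u_i-D_x\varphi\cdot\beta)(t,x)\,d\lambda .
\]
On $\{\rho\le\delta\}$, for small $\delta$, the integrand is bounded and is at most $C\rho^2$. So $I\in[-\infty,\infty)$, and if $I$ is finite then $\cB u_i(t,x)\in L^2(\lambda)$. At a local minimum the same holds with $I\in(-\infty,\infty]$. We set $\cG_i[u,\varphi](t,x):=I$ if $I$ is infinite, and otherwise
\[
\cG_i[u,\varphi](t,x):=\partial_t\varphi+\cL^1\varphi+I+f_i\big(t,x,u,(\sigma^\top D_x\varphi,\cB u_i),\cB u\big).
\]

\begin{defi}\label{defvisc}
A continuous function $u\in\Pi_g$ with $u(T,\cdot)=h$ is a \emph{viscosity solution} of (\ref{ipde}) if, whenever $\varphi\in\mathcal C^{1,2}$ and $u_i-\varphi$ has a local maximum (resp. minimum) at $(t,x)\in(0,T)\times\R^k$,
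\[
\min\Big\{u_i(t,x)-\max_{j\in A_i}(u_j-g_{ij})(t,x)\,;\,-\cG_i[u,\varphi](t,x)\Big\}\le0\quad(\text{resp. }\ge0).
\]
\end{defi}
Proposition \ref{equiv} shows that this is the usual notion whenever the latter is meaningful.

We may take $\varphi$ with compact support. Let $\cG^\delta_i$ be defined like $\cG_i[u,\varphi]$, but with
\[
\zeta^\delta:=\cB\varphi\,\one_{\{\rho\le\delta\}}+\cB u_i\,\one_{\{\rho>\delta\}}
\]
in place of $\cB u_i$, both in $I$ and in the argument $\theta_i$ of $f_i$. It is a finite continuous function on $\esp$.

\begin{lem}\label{limdelta}
At a local extremum of $u_i-\varphi$, $\cG_i^\delta\to\cG_i[u,\varphi]$ as $\delta\to0$.
\end{lem}
\begin{proof}
Consider a maximum. For small $\delta_0$, $r:=\cB\varphi-\cB u_i$ lies in $[0,1]$ on $\{\rho\le\delta_0\}$, and $\zeta^\delta=\zeta^{\delta_0}-r\one_{\{\delta<\rho\le\delta_0\}}$. Put $S_\delta:=\int_{\{\delta<\rho\le\delta_0\}}r\,d\lambda$. If $S_\delta$ stays bounded, dominated convergence applies. Otherwise $I=-\infty$ and $\cG^\delta_i\le\cG^{\delta_0}_i-S_\delta+LS_\delta^{1/2}\to-\infty$. A minimum is symmetric.
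\end{proof}

\subsection{Existence of a viscosity solution}
The data $h(X^{t,x}_T)$, $f(s,X^{t,x}_s,\cdot)$ and $g(s,X^{t,x}_s)$ satisfy (A1) and (A2). Let $(Y^{t,x},\Theta^{t,x},K^{t,x})$ be the solution given by Theorem \ref{thbsde}, with $\Theta^{t,x}=(Z^{t,x},U^{t,x})$.

\begin{propo}\label{fk}
Under (A3) and (A4), $u(t,x):=Y^{t,x}_t$ is a deterministic continuous function in $\Pi_g$. On $[t,T]$ we have $Y^{t,x}_s=u(s,X^{t,x}_s)$, and $U^{t,x}_s=\cB u(s,X^{t,x}_{s-})$ almost everywhere for $ds\otimes d\P\otimes d\lambda$.
\end{propo}
\begin{proof}
On $[t,T]$ the system can be solved in the filtration of the increments of $(W,\mu)$ after $t$. By uniqueness, $Y^{t,x}_t$ is deterministic. Corollary \ref{apriori} gives $u\in\Pi_g$. If $(t_n,x_n)\to(t,x)$, Proposition \ref{stab} with $\hat Y^n=Y^{t,x}$ gives $Y^{t_n,x_n}\to Y^{t,x}$ in $\cS^2$; its hypotheses follow from the continuity of the data and the moment bounds. As $Y^{t,x}$ a.s. does not jump at $t$, $u(t_n,x_n)\to u(t,x)$.

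Let $\chi$ be $\cF_s$-measurable with moments of all orders. The identity $Y^{s,\chi}_s=u(s,\chi)$ holds by uniqueness if $\chi$ takes finitely many values, and then in general by Proposition \ref{stab}. Taking $\chi=X^{t,x}_s$ gives the formula for $Y^{t,x}$. Comparing jumps, we see that $U^{t,x}_s(e)=\cB u(s,X^{t,x}_{s-})(e)$ at the atoms of $\mu$. Both sides are predictable, so they agree almost everywhere for the compensator.
\end{proof}

\begin{thm}\label{exist}
Under (A3) and (A4), $u$ is a viscosity solution of (\ref{ipde}).
\end{thm}
\begin{proof}
We have $u(T,\cdot)=h$, and $u(t,x)$ is $g(t,x)$-admissible. We omit the superscripts $t,x$.

\step1 \emph{Maximum points.} Let $w:=\varphi-u_i$ have a local minimum equal to $0$ at $(t,x)$. Suppose that $i$ is free at $(t,x)$ and that $\cG_i[u,\varphi](t,x)<0$. By Lemma \ref{limdelta} there is $\eps>0$ with $\cG^\delta_i(t,x)<-\eps$ for all small $\delta$. Put $a:=\eps/L^2$ and choose a neighbourhood $\cO$ of $(t,x)$ on which $0\le w\le a/4$. Then choose $\delta$ and a closed ball $\cO'\subset\cO$ around $(t,x)$, contained in $\{s<T\}$, such that for $(s,y)\in\cO'$
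\[
\cG^\delta_i(s,y)\le-\eps,\qquad i\text{ is free at }(s,y),\qquad(s,y+\beta(s,y,e))\in\cO\ \text{ if }\rho(e)\le\delta .
\]
Let $\tau>t$ be the first time at which $(s,X_s)$ leaves $\cO'$ or $\mu$ has an atom in $\{\rho>\delta\}$. Then $K^i$ is constant on $[t,\tau]$. The process
\[
\bar w_s:=w(s,X_s)-\int_t^s\int_{\{\rho>\delta\}}\cB w(r,X_{r-})(e)\,\mu(dr,de)
\]
starts from $0$ and stays in $[0,a/4]$ on $[t,\tau]$. By It\^o's formula for $\varphi$ and Proposition \ref{fk}, on this interval $d\bar w=\bar G\,ds+\bar\Theta\,dH$, where
\[
\bar\Theta=\big(\sigma^\top D_x\varphi-Z^i,\ \cB w\,\one_{\{\rho\le\delta\}}\big),\qquad\bar G=\partial_t\varphi+\cL\varphi-\int_{\{\rho>\delta\}}\cB w\,d\lambda+f_i(s,X,u,\Theta^i,\cB u).
\]
Since $(\sigma^\top D_x\varphi,\zeta^\delta)-\Theta^i=\bar\Theta$, we have $|\bar G_s-\cG^\delta_i(s,X_s)|\le L\|\bar\Theta_s\|$. Also $1-2\bar w/a\in[\frac12,1]$. Therefore
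\begin{align*}
0\le\E\Big[\bar w_\tau-\frac{\bar w_\tau^2}a\Big]&=\E\int_t^\tau\Big\{\Big(1-\frac{2\bar w}a\Big)\bar G-\frac{\|\bar\Theta\|^2}a\Big\}ds\\
&\le\E\int_t^\tau\Big\{-\frac\eps2+L\|\bar\Theta\|-\frac{\|\bar\Theta\|^2}a\Big\}ds\le-\frac\eps4\,\E[\tau-t]<0,
\end{align*}
which is a contradiction.

\step2 \emph{Minimum points.} Suppose that $\cG_i[u,\varphi](t,x)>0$ at a local minimum of $u_i-\varphi$. Repeat Step 1 with $w:=u_i-\varphi$ and $\cG^\delta_i\ge\eps$, without asking that $i$ be free. Now $d\bar w$ contains the additional term $-dK^i$. It is multiplied by $1-2\bar w/a>0$, so it has the favourable sign, and we reach the same contradiction.
\end{proof}

\subsection{Uniqueness of the viscosity solution}
No comparison principle is available, so we estimate $u-v$ from both sides at once. A small quadratic change of unknown, a device familiar from quadratic equations \cite{Ko}, handles the dependence of $f_i$ on $(t,x)$.

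\begin{propo}\label{uniq}
Under (A3) and (A4), any two viscosity solutions $u,v$ of (\ref{ipde}) coincide.
\end{propo}
\begin{proof}
Both $u$ and $v$ are admissible everywhere, because the points at which a smooth function touches a continuous one from below are dense. We write $\bx=(t,x)$.

\step1 \emph{A contact point.} Choose an integer $q\geq1$ with $|u|+|v|=o(|x|^{2q})$, and let $\psi:=Mt^{-1}e^{-\Lambda t}(1+|x|^2)^q$. By (A3) and Taylor's formula there is $C_0$, independent of $M,\Lambda>0$, such that
\begin{equation}\label{psi}
\partial_t\psi\le-\Lambda\psi,\qquad|\cL^1\psi|+\|\cD\psi\|+\int_E|\cB\psi-D_x\psi\cdot\beta|\,d\lambda\le C_0\psi .
\end{equation}
Below, $C_1$ denotes constants depending only on $C_0$, $L$ and $\lambda(E_0)$. Suppose that $u\ne v$, and let $M>0$ be the least constant for which $|u-v|\le\psi$. Equality holds at some $\bar\bx=(\bar t,\bar x)$ with $0<\bar t<T$. Put $\bar\psi:=\psi(\bar\bx)$. After exchanging $u$ and $v$ if necessary, Lemma \ref{comb}(i) gives an index $i$ with $(u_i-v_i)(\bar\bx)=\bar\psi$ which is free for $u$ on a closed ball $\cO\subset(0,T)\times\R^k$ centred at $\bar\bx$.

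Let $r(e):=(\psi-u_i+v_i)(\bar t,\bar x+\beta(\bar\bx,e))$, so that $\cB(u_i-v_i)(\bar\bx)=\cB\psi(\bar\bx)-r$. The two-sided bound $|u-v|\le\psi$ gives, at $\bar\bx$,
\[
0\le r\le2\bar\psi+2\cB\psi,\qquad|\cB(u-v)|\le2\bar\psi+|\cB\psi| .
\]
The first inequality implies $r^2\le4\bar\psi r+4|\cB\psi|^2$. Hence, for every $E'$ of finite measure,
\begin{equation}\label{absorb}
L\|r\one_{E'}\|-\int_{E'}r\,d\lambda\le L^2\bar\psi+2L\|\cB\psi\|\le C_1\bar\psi,\qquad\|\cB(u-v)(\bar\bx)\|_0\le C_1\bar\psi .
\end{equation}

\step2 \emph{Doubling the variables.} For small $\eta>0$ put
\[
\tilde\psi:=\psi+|\bx-\bar\bx|^4,\qquad w_1:=u_i-\tilde\psi,\qquad w_2:=-v_i+\eta v_i^2 .
\]
The maximum points of $w_1+w_2$ on $\cO$ tend to $\bar\bx$ as $\eta\to0$. By (A4)(i) there is $\gamma\in(0,\eta]$ such that
\begin{equation}\label{fx}
\big|f_i(\bx,v(\bx'),\theta,\cB v(\bx'))-f_i(\bx',v(\bx'),\theta,\cB v(\bx'))\big|\le\tfrac\eta2(1+\|\theta\|^2)
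\end{equation}
for all $\theta\in\bH$ and all $\bx,\bx'\in\cO$ with $|\bx-\bx'|\le2\gamma$. Indeed, linear growth gives this for large $\|\theta\|$, and uniform continuity gives it on bounded sets. Lemma \ref{ji}, with this $\gamma$, provides $\bx_j$, $\varphi_j$, $p_j$ ($j=1,2$) and $n$. We write $\sigma_j,\beta_j$ for the values at $\bx_j$. As $\eta\to0$ we have $\bx_j\to\bar\bx$, and $o(1)$ refers to this limit.

The function $\varphi_1+\tilde\psi$ touches $u_i$ from above at $\bx_1$. The smooth function $\hat\varphi$ defined near $\bx_2$ by $-\hat\varphi+\eta\hat\varphi^2=\varphi_2$ and $\hat\varphi(\bx_2)=v_i(\bx_2)$ touches $v_i$ from below at $\bx_2$. So $\cG_i[u,\varphi_1+\tilde\psi](\bx_1)\ge0\ge\cG_i[v,\hat\varphi](\bx_2)$, and both quantities are finite. Put $\nu:=1-2\eta v_i(\bx_2)>0$ and
\[
\zeta_1:=\cB u_i(\bx_1),\quad\zeta_2:=\cB v_i(\bx_2),\quad\theta_1:=\big(\sigma_1^\top(p_1+D_x\tilde\psi(\bx_1)),\zeta_1\big),\quad\theta_2:=\big(-\nu^{-1}\sigma_2^\top p_2,\zeta_2\big).
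\]
Let $f^1,f^2$ be the values of $f_i$ in the two inequalities. In the rest of the proof, $\cB w_1$, $\cB\tilde\psi$ and $D_x\tilde\psi$ are taken at $\bx_1$, and $\cB w_2$ at $\bx_2$. The chain rule and the identity $\cB w_2=-\nu\zeta_2+\eta\zeta_2^2$ give
\[
-\nu\,\cG_i[v,\hat\varphi](\bx_2)=(\partial_t+\cL^1)\varphi_2(\bx_2)+\int_E(\cB w_2-p_2\cdot\beta_2)\,d\lambda-\eta\|\theta_2\|^2-\nu f^2 .
\]
Add the inequality for $u_i$, and use Lemma \ref{ji}(i) and (\ref{psi}). With $N:=\zeta_1-(p_1+D_x\tilde\psi)\cdot\beta_1+\cB w_2-p_2\cdot\beta_2$, we get
\[
0\le(C_0-\Lambda)\bar\psi+\int_EN\,d\lambda-\eta\|\theta_2\|^2+f^1-\nu f^2+o(1).
\]
We have $|(1-\nu)f^2|\le C\eta(1+\|\theta_2\|)$. By Lemma \ref{ji}(ii), the $\R^d$-component of $\theta_1-\theta_2$ has norm at most $C_0\bar\psi+C\eta\|\theta_2\|+o(1)$. With (A2), (\ref{fx}) and (\ref{absorb}), this yields
\begin{equation}\label{sum}
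0\le(C_1-\Lambda)\bar\psi+\int_EN\,d\lambda+L\|\zeta_1-\zeta_2\|-\tfrac\eta2\|\theta_2\|^2+C\eta\|\theta_2\|+o(1).
\end{equation}

\step3 \emph{Small jumps.} Fix $\delta$ so small that, for small $\eta$, jumps from $\bx_j$ with $\rho\le\delta$ stay in $\cO$. Let $c_\delta$ denote quantities that do not depend on $\eta$ and tend to $0$ with $\delta$. In this step all functions of $e$ are restricted to $\{\rho\le\delta\}$. Put
\[
y:=\cB w_1+\cB w_2,\qquad l:=p_1\cdot\beta_1+p_2\cdot\beta_2+n,\qquad r_1:=l-y .
\]
By Lemma \ref{ji}, $r_1\ge0$ and $\|l\|+\int n\,d\lambda=o(1)$. By uniform continuity $|y|\le c_\delta$, so $|y|\le|l|+r_1\wedge c_\delta$ and $\|y\|\le o(1)+(c_\delta\int r_1d\lambda)^{1/2}$. Moreover
\[
N=(\cB\tilde\psi-D_x\tilde\psi\cdot\beta_1)+n-r_1,\qquad\zeta_1-\zeta_2=\cB\tilde\psi+y-\eta\,\cB(v_i^2)(\bx_2),
\]
and $|\cB(v_i^2)(\bx_2)|\le C|\zeta_2|$. The terms in $\tilde\psi$ contribute $c_\delta$. Since $L(c_\delta s)^{1/2}-s\le L^2c_\delta/4$ for $s\geq0$, we conclude that
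\begin{equation}\label{small}
\int_{\{\rho\le\delta\}}N\,d\lambda+L\|(\zeta_1-\zeta_2)\one_{\{\rho\le\delta\}}\|\le c_\delta+C\eta\|\theta_2\|+o(1).
\end{equation}

\step4 \emph{Large jumps.} The set $\{\rho>\delta\}$ has finite measure and $\|p_1\cdot\beta_1+p_2\cdot\beta_2\|\to0$. So, in $L^2$ of this set,
\[
N\to(\cB\psi-D_x\psi\cdot\beta)(\bar\bx)-r,\qquad\zeta_1-\zeta_2\to\cB\psi(\bar\bx)-r .
\]
By (\ref{psi}) and (\ref{absorb}),
\begin{equation}\label{large}
\int_{\{\rho>\delta\}}N\,d\lambda+L\|(\zeta_1-\zeta_2)\one_{\{\rho>\delta\}}\|\le C_1\bar\psi+o(1).
\end{equation}
Insert (\ref{small}) and (\ref{large}) in (\ref{sum}), and note that $C\eta s-\frac\eta2s^2\le C^2\eta/2$. Letting $\eta\to0$ and then $\delta\to0$ gives $0\le(C_1-\Lambda)\bar\psi$. This is impossible if $\Lambda$ was chosen larger than $C_1$.
\end{proof}

Theorem \ref{exist} and Proposition \ref{uniq} give the main result.

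\begin{thm}\label{main}
Under (A3) and (A4), system (\ref{ipde}) has a unique continuous viscosity solution of polynomial growth. It is given by $u(t,x)=Y^{t,x}_t$.
\end{thm}

\subsection{Failure of the result for fully coupled generators}
Let $k=1$, and let $b$, $\sigma$ and $\beta(e)$ satisfy (A3) and not depend on $(t,x)$. Then $X$ is a L\'evy process. We assume that it is not compound Poisson with drift:
\begin{equation}\label{ncp}
\sigma\ne0\qquad\text{or}\qquad\lambda(\{\beta\ne0\})=\infty .
\end{equation}

\begin{thm}\label{counter}
Let $m\ge3$ and assume (\ref{ncp}). For $|\delta|\le\frac14$ consider the data
\[
g_{ij}\equiv1,\qquad h=h^\delta:=(\delta^+-1,\delta,0,\dots,0),\qquad f_1\equiv-1,\qquad f_j\equiv0\quad(j\ge3).
\]
There is a bounded, uniformly continuous generator $f_2(t,x,\theta_1)$, $1$-Lipschitz in $\theta_1\in\bH$, with the following properties.

(i) For $\delta=0$, (\ref{ipde}) has two bounded continuous solutions that are smooth for $t<T$, satisfy the system pointwise, and differ at every point with $t<T$. For every starting point $(t,x)$ with $t<T$, they yield two different solutions of (\ref{rbsde}) on $[t,T]$.

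(ii) For $\delta\ne0$, (\ref{rbsde}) has a unique solution $Y^\delta$ on $[t,T]$. If $t<T$, the limits of $Y^\delta_t$ as $\delta\downarrow0$ and as $\delta\uparrow0$ are different.

Statement (i) also holds for a continuous $f_2$ that is affine and $1$-Lipschitz in $\theta_1$.
\end{thm}

The proof uses a function whose gradient is much larger than its size, and whose gradient generates, through the linear equation, a function that dominates it. We reverse time: $\tau:=T-t$ and $\cM:=\partial_\tau-\cL$.

\begin{lem}\label{osc}
Assume (\ref{ncp}). There are real functions $p,w$ and a continuous $\bH$-valued function $c$ on $[0,T]\times\R$ such that
\[
0\le p\le w\le\tfrac14,\qquad\|c\|\le1,\qquad|\cM p|\le1,\qquad\cM w=G:=\langle c,\cD p\rangle_{\bH}.
\]
For $\tau>0$, $p$ and $w$ are smooth and $w>0$. The functions $p,w,\cM p,G,\cD p,\cD w$ are bounded and uniformly continuous, and they vanish at $\tau=0$.
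\end{lem}
\begin{proof}
\step1 \emph{Frequencies.} Write $\cL e^{\ii\omega x}=(-a(\omega)+\ii\hat a(\omega))e^{\ii\omega x}$ with $a,\hat a$ real, so that
\[
a(\omega)=\tfrac12|\sigma|^2\omega^2+\int_E(1-\cos\omega\beta)\,d\lambda .
\]
The function $a$ is continuous, $a(0)=0$ and $a(2\omega)\le4a(\omega)$. It is unbounded by (\ref{ncp}): Fatou's lemma gives $\liminf_{R\to\infty}R^{-1}\int_0^Ra(\omega)d\omega\ge\lambda(\{\beta\ne0\})$. Let $N_n:=\kappa n^6$, where $\kappa$ is a large constant. Let $\omega_n$ be the least positive number with $a(2\omega_n)=N_n$. Then $a_n:=a(\omega_n)\in[N_n/4,N_n]$. Put $\phi_n:=\omega_nx+\hat a(\omega_n)\tau$ and $s_n:=\sin\phi_n$. We have
\[
\cM s_n=a_ns_n,\qquad\cM e^{2\ii\phi_n}=\Lambda_ne^{2\ii\phi_n}\quad\text{with }\Lambda_n\in\mathbb C,\ \mathrm{Re}\,\Lambda_n=N_n .
\]
Moreover $\cD s_n=\mathrm{Im}(e^{\ii\phi_n}\vartheta_n)$, where $\vartheta_n:=(\ii\omega_n\sigma,e^{\ii\omega_n\beta}-1)$ has squared norm $2a_n$. So there is $\varrho_n\in\mathbb C$ with $|\varrho_n|\le a_n$ such that
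\[
\|\cD s_n\|^2=a_n+\mathrm{Re}(\varrho_ne^{2\ii\phi_n})\le2a_n .
\]

\step2 \emph{Time profiles.} Let $I_n:=[\frac T{n+1},\frac Tn]$. By rescaling fixed bump functions, choose smooth functions $0\le\gamma_n\le\chi_n\le1$ supported in the interior of $I_n$, with $\chi_n=1$ on the support of $\gamma_n$, $\int\gamma_n\ge|I_n|/2$, and $j$-th derivatives $O(n^{2j})$. Put
\[
y_n:=\frac{\overline{\Lambda_n}\gamma_n+\gamma_n'}{|\Lambda_n|^2},\qquad\alpha_n:=y_n'+\Lambda_ny_n=\gamma_n+\frac{2N_n\gamma_n'+\gamma_n''}{|\Lambda_n|^2}.
\]
The function $\alpha_n$ is real and $\int\alpha_n=\int\gamma_n$. For large $\kappa$ and all $n$,
\[
|\alpha_n|\le2,\qquad|y_n|\le2/N_n,\qquad\int_0^\tau\alpha_n\ge-3/N_n .
\]

\step3 \emph{The functions.} With $e_n:=2^{-n}/(2n\sqrt{2a_n})$, define
\[
p:=\sum_n2^{-n}\chi_n(1+s_n),\quad c:=\sum_n2^ne_n\alpha_n\cD s_n,\quad w:=\sum_ne_n\Big(a_n\int_0^\tau\alpha_n+\mathrm{Re}(\varrho_ny_ne^{2\ii\phi_n})\Big).
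\]
On $I_n$ we have $\|c\|\le1/n$ and $\cM w=e_n\alpha_n\|\cD s_n\|^2=\langle c,\cD p\rangle_\bH$. Near any $\tau>0$ only finitely many terms are not constant, so $p$ and $w$ are smooth there. On $I_n$, the functions $p,w,\cM p,G,\cD p,\cD w$ are $O(n^62^{-n})$ uniformly in $x$. This gives boundedness, uniform continuity and vanishing at $\tau=0$.

Next, $e_na_n$ lies between $\frac16$ and $\frac12$ times $2^{-n}\sqrt\kappa\,n^2$. For $\tau\in I_n$, the terms of $w$ with index less than $n$ vanish, and those with index larger than $n$ are positive constants. Hence, for large $\kappa$,
\[
w\ge e_{n+1}a_{n+1}\frac{|I_{n+1}|}2-\frac{5e_na_n}{N_n}\ge2^{-n}\Big(\frac{T\sqrt\kappa}{48}-\frac3{\sqrt\kappa}\Big)\ge2^{1-n}\ge p .
\]
Finally multiply $p$ and $w$ by a small positive constant to get $w\le\frac14$ and $|\cM p|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
With all functions evaluated at $(T-t,x)$, set
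\[
f_2(t,x,\theta_1):=\cM p-G+\max\big(-\|\theta_1\|,\min(G,\|\theta_1\|)\big).
\]
For the affine example take instead $f_2:=\cM p-G+\langle c,\theta_1\rangle_\bH$. Since $|G|\le\|\cD p\|$, both choices satisfy
\begin{equation}\label{f2}
f_2(t,x,\cD p)=\cM p,\qquad f_2(t,x,0)=\cM(p-w).
\end{equation}

\step1 \emph{Proof of (i).} Define
\[
u^{+,\delta}:=(p+\delta-1,\ p+\delta,\ 0,\dots,0)\quad(\delta\ge0),\qquad u^{-,\delta}:=(-1,\ p-w+\delta,\ 0,\dots,0)\quad(\delta\le0).
\]
Both functions have terminal value $h^\delta$, and both satisfy $u_1=u_2^+-1=\max_{j\ne1}(u_j-1)$ and $|u_2|\le\frac12$. For $i=1$, the obstacle is thus attained and $\cM u_1-f_1\ge0$. For $i\ge2$, $u_i$ exceeds its obstacle by at least $\frac12$, and $\cM u_i=f_i$ by (\ref{f2}). So both functions solve (\ref{ipde}) pointwise. By It\^o's formula,
\[
Y_s=u(s,X_s),\qquad\Theta^i_s=\cD u_i(s,X_{s-}),\qquad dK^1_s=(\cM u_1+1)(s,X_s)\,ds,\qquad K^j=0\quad(j\ge2)
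\]
solves (\ref{rbsde}). For $\delta=0$ the second components differ by $w>0$.

\step2 \emph{Proof of (ii).} Let $Y^\delta$ be the solution just found for $\delta\ne0$. Its constraints hold with a margin of at least $|\delta|$, except the one from mode $1$ to mode $2$ if $\delta>0$, and those from mode $1$ to the modes $j\ge3$ if $\delta<0$. Let $Y$ be any solution, and suppose that $Y=Y^\delta$ on $[t_0,T]$; this is true for $t_0=T$. The generators are bounded, so Proposition \ref{key} and Remark \ref{same} give $|Y_s-Y^\delta_s|^2\le C(t_0-s)$ for $s\le t_0$.

On $[t_0-\delta^2/(16C),t_0]$ the constraints with a margin therefore stay inactive for $Y$. There $K^j$ is constant for $j\geq2$, and $Y^j=0$ for $j\ge3$. If $\delta>0$, then $(Y^1,Y^2)$ solves a two-mode system, so $Y=Y^\delta$ by Theorem \ref{thbsde}. If $\delta<0$, the same argument for $(Y^1,Y^3)$ gives $Y^1=-1$ and $\Theta^1=0$, which determines $Y^2$. Finitely many such steps cover $[t,T]$. The two limits of the second component of $Y^\delta_t$ are $p$ and $p-w$, evaluated at $(T-t,x)$.
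\end{proof}

\begin{cor}\label{class}
(i) Fix $d$, $\lambda$ and $m\geq2$. System (\ref{rbsde}) has a unique solution for all data satisfying (A1) if and only if $m=2$, or $d=0$ and $\lambda(E)<\infty$.

(ii) In all other cases there is a Markovian system with $k=2$, with bounded continuous data and a Lipschitz generator, for which no continuous function $u$ makes $u(s,X^{t,x}_s)$ a solution of (\ref{rbsde}) for all $(t,x)$.
\end{cor}
\begin{proof}
If $d=0$ and $\lambda(E)<\infty$, then (A2) holds with $E_0=E$. So sufficiency follows from Theorem \ref{thbsde}. In the remaining cases apply Theorem \ref{counter} with $X=W^1$ or with $\beta(e)=1\wedge|e|$. For (ii), add a second state variable $x'$ that does not move, and take the terminal value $h^\delta$ with $\delta=\max(-\frac14,\min(x',\frac14))$. By Theorem \ref{counter}(ii), $u$ must be discontinuous at $x'=0$.
\end{proof}

\begin{rem}
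For $X=W^1$ the example satisfies the assumptions of the existence theorem of \cite{DFH}, so the solution found there is not unique in general. Taking $\sigma=0$ and $\beta=(1\wedge|e|)\one_{E_0}$ shows that, for $m\ge3$, no set $E_0$ of infinite measure can be allowed in (A2).
\end{rem}

\section{Appendix}
\subsection{A non-local Jensen-Ishii lemma}
The following statement is a variant of the lemmas in \cite{CIL,JK,BI}. Its proof uses their sup-convolution argument. We include it because we need exact contact points, and no monotone equation is at hand.

\begin{lem}\label{ji}
Assume (A3). Let $w_1,w_2$ be continuous on a closed ball $\cO\subset(0,T)\times\R^k$, and suppose that all maximum points of $w_1+w_2$ on $\cO$ are interior. For each $\gamma>0$ there are points $\bx_j=(t_j,x_j)$, $j=1,2$, within $\gamma$ of one such point, polynomials $\varphi_j$ touching $w_j$ from above locally at $\bx_j$, and a function $n\ge0$ on $E$, with the following properties. With $p_j:=D_x\varphi_j(\bx_j)$ and $\sigma_j,\beta_j$ evaluated at $\bx_j$:

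(i) $(\partial_t+\cL^1)\varphi_1(\bx_1)+(\partial_t+\cL^1)\varphi_2(\bx_2)\le\gamma$;

(ii) $|\sigma_1^\top p_1+\sigma_2^\top p_2|+\|p_1\cdot\beta_1+p_2\cdot\beta_2\|+\|n\|+\int_En\,d\lambda\le\gamma$;

(iii) $\cB w_1(\bx_1)+\cB w_2(\bx_2)\le p_1\cdot\beta_1+p_2\cdot\beta_2+n$ at every $e$ for which both points $(t_j,x_j+\beta_j(e))$ lie in $\cO$.
\end{lem}
\begin{proof}
For $0<\kappa\le\eps\le1$ let $Q(t,x):=\frac{t^2}{2\kappa}+\frac{|x|^2}{2\eps}$ and $S_j(\bz):=\max_{\bx\in\cO}\{w_j(\bx)-Q(\bx-\bz)\}$ for $\bz\in\R^{1+k}$. The functions $S_j+Q$ are convex. By Alexandrov's theorem $S_1$ and $S_2$ have second-order expansions outside a null set. Put $S:=S_1+S_2$. For every $q\in\R^{1+k}$, $S+q\cdot\bz$ has a global maximum point $\bz$, and by semiconvexity
\[
-C|\bz'-\bz|^2\le S(\bz')-S(\bz)+q\cdot(\bz'-\bz)\le0\qquad\text{for all }\bz'.
\]
For two such pairs $(q,\bz)$, $(q',\bz')$, evaluating at $\bz'+\mathbf h$ gives $(q-q')\cdot\mathbf h\le C(|\mathbf h|^2+|\bz-\bz'|^2)$ for all $\mathbf h$. Hence $|q-q'|\le2C|\bz-\bz'|$. Lipschitz maps preserve null sets, so we can choose $q=(q_t,q_x)$ with $|q|\le\kappa$ such that both $S_j$ have second-order expansions at $\bz=(t_0,x_0)$. Let $\bx_j$ attain the maximum in $S_j(\bz)$. Then
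\[
DS_j(\bz)=(a_j,p_j):=\Big(\frac{t_j-t_0}\kappa,\frac{x_j-x_0}\eps\Big),\qquad a_1+a_2=-q_t,\qquad p_1+p_2=-q_x .
\]
The matrices $X_j:=D^2_{xx}S_j(\bz)$ satisfy $X_j\ge-I/\eps$ and $X_1+X_2\le0$.

Let $\Sigma:=Q(\bx_1-\bz)+Q(\bx_2-\bz)$, and let $\bx^*$ maximize $w_1+w_2$. Comparing $\bz$ with $\bx^*$ gives
\[
\Sigma\le w_1(\bx_1)+w_2(\bx_2)-(w_1+w_2)(\bx^*)+|q||\bz-\bx^*| .
\]
So $\Sigma$ is bounded and $|\bx_j-\bz|\le C\sqrt\eps$. By uniform continuity, as $\eps\to0$, $\Sigma\to0$ and the $\bx_j$ approach the set of maximum points, uniformly in $\kappa$. In particular they are interior. We have $|p_j|\le(2\Sigma/\eps)^{1/2}$, $|x_1-x_2|\le2(\eps\Sigma)^{1/2}$ and $|t_1-t_2|\le C\sqrt\kappa$. The maps $b$, $\sigma$ and $\bx\mapsto\beta(\bx,\cdot)\in L^2\cap L^4$ are uniformly continuous on $\cO$. Taking $\kappa$ small in terms of $\eps$, we get
\begin{equation}\label{coef}
|b(\bx_1)-b(\bx_2)|+|\sigma_1-\sigma_2|+\|\beta_1-\beta_2\|_{L^2\cap L^4}\le C(\eps\Sigma)^{1/2}+\eps .
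\end{equation}
With $n:=|\beta_1-\beta_2|^2/(2\eps)$, this gives (ii) for small $\eps$.

The triple $(\bx_1,\bx_2,\bz)$ maximizes $\sum_j\{w_j(\bx_j)-Q(\bx_j-\bz)\}+q\cdot\bz$. Shifting its space components by $(\beta_1,\beta_2,\beta_1)$ gives (iii).

Finally define a symmetric matrix $A_j$ by
\[
A_jh\cdot h:=\min_{h'\in\R^k}\big\{(X_j+\eps I)h'\cdot h'+\eps^{-1}|h-h'|^2\big\}+\eps|h|^2 .
\]
The minimizer $h'$ is linear in $h$. Expand the right side of
\[
w_j(\bx_j+(s,h))\le S_j(\bz+(s,h'))+Q\big(\bx_j-\bz+(0,h-h')\big).
\]
For small $(s,h)$ it is at most $w_j(\bx_j)+a_js+p_j\cdot h+\frac12A_jh\cdot h+C's^2$, for some constant $C'$. This polynomial is $\varphi_j$. Choosing $h'=h_1$ in both minima gives
\[
A_1h_1\cdot h_1+A_2h_2\cdot h_2\le3\eps(|h_1|^2+|h_2|^2)+\eps^{-1}|h_1-h_2|^2 .
\]
Apply this to the columns of $\sigma_1$ and $\sigma_2$. With (\ref{coef}) we obtain (i) for small $\eps$.
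\end{proof}

\subsection{Comparison with other definitions of viscosity solution}
In \cite{HZ} the test function is inserted in the operator $\mathcal I$. Without monotonicity, it is customary to do the same while evaluating $f_i$ on the solution \cite{HM,Ha,HSW}. This requires the term $f_i(t,x,u,(z,\cB u_i),\cB u)$ to be defined a priori. That is the case if $f_i$ does not depend on $\zeta_i$, as in \cite{HZ}, or if $u$ is locally Lipschitz in $x$. It is also the case if $u$ is bounded and $f_i$ depends on $\zeta_i$ through $\int\gamma_i\zeta_i\,d\lambda$ with $\gamma_i\in L^1\cap L^2$, as in \cite{HMN3}. The following argument is the usual one \cite{BI}.

\begin{propo}\label{equiv}
In each of these cases, Definition \ref{defvisc} is unchanged if one uses only global extrema of $u_i-\varphi$, with $\varphi\in\mathcal C^{1,2}\cap\Pi_g$, and replaces $I$ by $\mathcal I\varphi(t,x)$.
\end{propo}
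\begin{proof}
We treat maxima; minima are symmetric. At a global maximum $I\le\mathcal I\varphi(t,x)$, so Definition \ref{defvisc} implies the other one.

Conversely, let $u_i-\varphi$ have a local maximum equal to $0$ at $(t,x)$. Take smooth $v_n$ with $u_i\le v_n\le u_i+n^{-2}$. Take smooth cut-off functions $0\le\chi_n\le1$, equal to $1$ within distance $1/n$ of $(t,x)$ and to $0$ beyond distance $2/n$. For large $n$, $\varphi_n:=\chi_n\varphi+(1-\chi_n)v_n$ touches $u_i$ from above globally and equals $\varphi$ near $(t,x)$. We have $\varphi_n\to u_i$ pointwise, with uniform polynomial growth, and $\varphi_n(t,x+h)\le\varphi(t,x+h)+|h|^2$ for $h$ in a fixed neighbourhood of $0$. By Fatou's lemma, $\limsup_n\mathcal I\varphi_n(t,x)\le I$. If $i$ is free at $(t,x)$, the inequalities for $\varphi_n$ therefore show that $I$ is finite and that $\cG_i[u,\varphi](t,x)\ge0$.
\end{proof}

\end{document}
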